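\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large \bf Periodic approximation of Lyapunov exponents\\[2pt]
from one linear estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Wang and Sun that the Lyapunov exponents of an ergodic hyperbolic measure are limits of those of hyperbolic periodic orbits. One application of the triangle inequality yields both the periodic orbit and all of its exponents.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth compact Riemannian manifold of dimension $d$, without boundary, and $f:M\to M$ is a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$. If $m$ is an ergodic invariant probability measure, then at almost every point $x$ the growth rates
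$$\lim_{k\to\infty}\frac1k\log\|D_xf^kv\|,\qquad 0\ne v\in T_xM,$$
exist and take finitely many values, which do not depend on $x$. These are the Lyapunov exponents of $m$, and $m$ is called hyperbolic if none of them is zero. The exponents of a periodic point $z=f^nz$ are the numbers $\frac1n\log|\mu|$, where $\mu$ runs through the eigenvalues of $D_zf^n$ with multiplicity. The point $z$ is hyperbolic if none of these is zero.

Katok \cite{Ka} proved that the support of a hyperbolic measure is approximated by hyperbolic periodic points. Wang and Sun \cite{WS} showed that the exponents can be approximated as well. The purpose of this note is to give a simpler proof of their result.

\begin{Thm}[Wang--Sun]\label{thm:main}
Let $m$ be an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism $f$ of $M$, and let $\lambda_1\le\dots\le\lambda_d$ be its Lyapunov exponents, listed with multiplicity. For every $\gamma>0$, $f$ has a hyperbolic periodic point $z$ whose exponents $\lambda_1^z\le\dots\le\lambda_d^z$ satisfy
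$$|\lambda_i-\lambda_i^z|<\gamma,\qquad i=1,\dots,d.$$
\end{Thm}

The proof in \cite{WS} obtains $z$ from Katok's closing lemma, with an exponential shadowing estimate. It bounds the top exponent of $z$ from above by norm estimates and from below by invariant cones, and it reaches the other exponents through exterior powers. Kalinin \cite{Kal} used a similar scheme for H\"older cocycles over maps with a uniform closing property. The shortest earlier proof of Theorem \ref{thm:main} that we know is that of Kalinin and Sadovskaya \cite{KS}. It covers all H\"older matrix cocycles over $(f,m)$, and it also rests on Katok's closing lemma, cones and exterior powers. Avila, Crovisier and Wilkinson \cite{ACW} control all exponents on an approximating horseshoe, and Cao, Mi and Zou \cite{CMZ} treat $C^1$ diffeomorphisms whose Oseledec splitting has a continuous invariant extension. Recently Backes, Rilho Lemos and Rocha \cite{BRR} replaced exterior powers by an invariant flag, built by graph transforms. They assume invariant holonomies and a local product structure, which are not available in Theorem \ref{thm:main}.

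The proof below assumes no closing or shadowing lemma, and it uses no cones, graph transforms or exterior powers. From ergodic theory it needs only the theorems of Oseledec, Birkhoff and Poincar\'e. We regard the derivatives along an almost closed orbit segment as a single operator $\cA$ on cyclic sequences of vectors. In Lyapunov charts the triangle inequality bounds $\zeta-\cA$ from below, unless $\log|\zeta|$ is close to an exponent of $m$. At $\zeta=1$ this bound closes the orbit. At the other values of $\zeta$ it locates all exponents of the closed orbit, and hyperbolicity follows.

The ingredients are classical. The charts are Pesin's \cite{Pe}, in essentially the form given in \cite{KM,BP}. The description of hyperbolicity by the spectrum of such an operator goes back to Mather \cite{Ma}; see Dragi\v{c}evi\'c and Slijep\v{c}evi\'c \cite{DS} for a nonuniform version with an application to shadowing. The contraction on cyclic sequences is the usual proof of the Anosov closing lemma \cite[Theorem 6.4.15]{KH}. Counting eigenvalues along a deformation is the method of Gershgorin's circle theorem \cite{Ge}. Our contribution is the observation that, combined in this way, they give the whole theorem from one estimate.

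Section 2 constructs the charts. Section 3 contains the estimate and its two consequences, and Section 4 applies them to a recurrent orbit.

\section{Preliminaries}

The material of this section is standard. We prove everything except the Oseledec theorem, so that the reader can see all that is used.

\subsection{Oseledec theorem \cite{Os}}

Let $\chi_1<\dots<\chi_s$ be the distinct exponents of $m$, with multiplicities $d_1,\dots,d_s$. On an invariant Borel set $\Gamma$ of full measure there is a measurable $Df$-invariant splitting $T_xM=E^1_x\oplus\dots\oplus E^s_x$, with $\dim E^j_x=d_j$, such that
\begin{equation}\label{eq:os}
\lim_{k\to\pm\infty}\frac1k\log\|D_xf^kv\|=\chi_j,\qquad 0\ne v\in E^j_x.
\end{equation}

Put $\rho_j=e^{\chi_j}$, and fix an orthogonal splitting $\R^d=V_1\oplus\dots\oplus V_s$ with $\dim V_j=d_j$. We write $|\cdot|$ for the Euclidean norm and its operator norm, and $\B$ for the closed unit ball of $\R^d$. For $0<\varepsilon<\rho_1$, call a linear map $A$ of $\R^d$ \emph{$\varepsilon$-adapted} if it preserves each $V_j$ and
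\begin{equation}\label{eq:adapted}
(\rho_j-\varepsilon)|v|\le|Av|\le(\rho_j+\varepsilon)|v|,\qquad v\in V_j.
\end{equation}

\subsection{Lyapunov metric \cite{Pe,KM}}\label{sec:metric}

Fix $\eta>0$. For $x\in\Gamma$ and $v=\sum_jv^j$ with $v^j\in E^j_x$, set
$$\|v\|'_x=\Big(d\sum_{j=1}^s\sum_{k\in\Z}e^{-2k\chi_j-2\eta|k|}\,\|D_xf^kv^j\|^2\Big)^{1/2}.$$
The series converges by \eqref{eq:os}, and it defines a Euclidean norm for which the spaces $E^j_x$ are orthogonal. The terms with $k=0$ give $\|v\|\le\|v\|'_x$. Shifting $k$ by one gives
\begin{equation}\label{eq:lyap}
\rho_je^{-\eta}\|v\|'_x\le\|D_xfv\|'_{fx}\le\rho_je^{\eta}\|v\|'_x,\qquad v\in E^j_x.
\end{equation}

Let $K(x)=\max\{\|v\|'_x:\|v\|=1\}$, a measurable function with values in $[1,\infty)$. The maps $Df$ and $Df^{-1}$ are uniformly bounded in both norms, so $\log K\circ f-\log K$ is bounded. By Birkhoff's theorem for $f$ and $f^{-1}$, the sequence $\frac1k\log K(f^kx)$ converges almost everywhere as $k\to+\infty$ and as $k\to-\infty$. It tends to $0$ in measure, because $K\circ f^k$ has the same distribution as $K$. After removing an invariant null set from $\Gamma$, we therefore have
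\begin{equation}\label{eq:temp}
\lim_{k\to\pm\infty}\frac1k\log K(f^kx)=0,\qquad x\in\Gamma.
\end{equation}

\subsection{Lyapunov charts \cite{Pe,KM}}

Let $\iota$ be the injectivity radius of $M$, so that $\exp_x^{-1}$ is defined on the open ball $B(x,\iota)$. Since $M$ is compact and $f$ is $C^{1+\alpha}$, there are constants $c_0\in(0,\iota)$ and $H>0$ with the following property. For every $x\in M$ the map $g_x=\exp_{fx}^{-1}\circ f\circ\exp_x$ is defined on $\{w\in T_xM:\|w\|\le c_0\}$, and there
\begin{equation}\label{eq:holder}
\|D_wg_x-D_xf\|\le H\|w\|^\alpha.
\end{equation}
Note that $g_x(0)=0$ and $D_0g_x=D_xf$.

\begin{Lem}\label{lem:charts}
Let $0<\varepsilon<\rho_1$. On an invariant set $\Gamma$ of full measure there is a measurable family of linear isomorphisms $L_x:\R^d\to T_xM$, with $\|L_x\|\le c_0$, such that the maps $f_x=L_{fx}^{-1}\circ g_x\circ L_x:\B\to\R^d$ satisfy:
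\begin{itemize}
\item[(a)] $f_x(0)=0$, and $A_x=D_0f_x$ is $\varepsilon$-adapted;
\item[(b)] $|D_uf_x-A_x|\le\varepsilon/2$ for all $u\in\B$.
\end{itemize}
\end{Lem}

\begin{proof}
Choose $\eta>0$ with $\rho_s(e^{2\eta}-1)\le\varepsilon$, and then $c\in(0,c_0]$ with $He^{2\eta}c^\alpha\le\varepsilon/2$. With $\Gamma$ and $K$ as in \S\ref{sec:metric}, put
$$r(x)=c\,\inf_{k\in\Z}\,e^{\eta|k|}K(f^kx)^{-1/\alpha}.$$
This is positive by \eqref{eq:temp}. Taking $k=0$, and shifting $k$ by one, we get
$$r(x)\le c,\qquad K(x)r(x)^\alpha\le c^\alpha,\qquad e^{-\eta}\le r(x)/r(fx)\le e^{\eta}.$$
Apply the Gram--Schmidt process to measurable bases of the spaces $E^j_x$, and rescale. This gives measurable $L_x$ with
$$L_xV_j=E^j_x,\qquad \|L_xv\|'_x=r(x)|v|\quad(v\in\R^d).$$
For the Riemannian norm we then have $\|L_x\|\le r(x)\le c_0$ and $\|L_x^{-1}\|\le K(x)/r(x)$.

The map $A_x=L_{fx}^{-1}\circ D_xf\circ L_x$ preserves each $V_j$. By \eqref{eq:lyap} it multiplies lengths in $V_j$ by factors between $\rho_je^{-2\eta}$ and $\rho_je^{2\eta}$, which proves (a). For $u\in\B$, \eqref{eq:holder} gives
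$$|D_uf_x-A_x|\le\frac{K(fx)}{r(fx)}\,H\,r(x)^{1+\alpha}\le He^{2\eta}K(fx)\,r(fx)^\alpha\le He^{2\eta}c^\alpha\le\frac\varepsilon2,$$
which is (b).
\end{proof}

\section{Closing a cycle and locating its exponents}

The result of this section concerns only maps of $\R^d$. Put
$$I_j=[\rho_j-4d\varepsilon,\ \rho_j+4d\varepsilon],\qquad j=1,\dots,s.$$
The $\rho_j$ are distinct and positive, and they differ from $1$ because $m$ is hyperbolic. So for all small $\varepsilon>0$,
\begin{equation}\label{eq:small}
I_1,\dots,I_s\ \text{ are pairwise disjoint subsets of }\ (0,\infty)\setminus\{1\}.
\end{equation}

\begin{Thm}\label{thm:cycle}
Assume \eqref{eq:small}, and let $n\ge1$. For each $i\in\Z/n\Z$ let $A_i$ be $\varepsilon$-adapted, and let $F_i:\B\to\R^d$ be a $C^1$ map with
$$|F_i(0)|\le\varepsilon,\qquad |D_uF_i-A_i|\le\varepsilon\quad(u\in\B).$$
Then there are points $u_i\in\B$ with $F_i(u_i)=u_{i+1}$ for all $i\in\Z/n\Z$. Moreover, for each $j$ the matrix
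$$P=D_{u_{n-1}}F_{n-1}\cdots D_{u_0}F_0$$
has exactly $d_j$ eigenvalues $\mu$, counted with multiplicity, such that $|\mu|^{1/n}\in I_j$.
\end{Thm}

The idea is to avoid multiplying the $n$ matrices, since the errors in a product grow with $n$. We place them side by side in one operator, where the errors do not accumulate. The proof has three steps.

\begin{proof}
Let real matrices act on $\C^d$ as well. For real $v,w$ we have $|A(v+\sqrt{-1}\,w)|^2=|Av|^2+|Aw|^2$. Hence operator norms are unchanged, and \eqref{eq:adapted} holds on the complexification $V_j^{\C}$ of $V_j$. Let $X$ be the space of sequences $v=(v_i)_{i\in\Z/n\Z}$ in $\C^d$, with the norm $\|v\|=\max_i|v_i|$. Define $\cA:X\to X$ by
$$(\cA v)_{i+1}=A_iv_i.$$

\medskip
\noindent{\bf Step 1.} \emph{If $\zeta\in\C$ and $|\zeta|\notin I_1\cup\dots\cup I_s$, then}
\begin{equation}\label{eq:key}
\|(\zeta-\cA)v\|\ge3\varepsilon\|v\|,\qquad v\in X.
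\end{equation}

Let $v^j$ be the sequence obtained by projecting each entry of $v$ orthogonally to $V_j^{\C}$. The projection $v\mapsto v^j$ commutes with $\cA$ and does not increase norms. Since $v=\sum_jv^j$ and $s\le d$, we can choose $j$ with $\|v^j\|\ge\|v\|/d$. By \eqref{eq:adapted}, $\|\cA v^j\|$ differs from $\rho_j\|v^j\|$ by at most $\varepsilon\|v^j\|$, whereas $|\zeta|$ differs from $\rho_j$ by more than $4d\varepsilon$. Therefore
$$\|(\zeta-\cA)v\|\ge\|\zeta v^j-\cA v^j\|\ge\big|\,|\zeta|\,\|v^j\|-\|\cA v^j\|\,\big|\ge(4d-1)\varepsilon\|v^j\|\ge3\varepsilon\|v\|.$$

\medskip
\noindent{\bf Step 2.} \emph{The points $u_i$ exist.}

By \eqref{eq:small} we may take $\zeta=1$ in \eqref{eq:key}. So $1-\cA$ is invertible on the finite-dimensional space of real sequences, and its inverse has norm at most $1/(3\varepsilon)$. On the unit ball $\B^n$ of that space define $\cF$ by $\cF(u)_{i+1}=F_i(u_i)$. By hypothesis, $\cF-\cA$ is $\varepsilon$-Lipschitz and its value at $0$ has norm at most $\varepsilon$. Thus
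$$T=(1-\cA)^{-1}\circ(\cF-\cA)$$
is $\frac13$-Lipschitz and $\|T(0)\|\le\frac13$. It is therefore a contraction of $\B^n$ into itself. Its fixed point $u$ satisfies $u-\cA u=\cF(u)-\cA u$, that is, $F_i(u_i)=u_{i+1}$ for all $i$.

\medskip
\noindent{\bf Step 3.} \emph{The eigenvalues of $P$ lie as claimed.}

For $0\le t\le1$ put
$$B_{i,t}=A_i+t(D_{u_i}F_i-A_i),\qquad (\cB_tv)_{i+1}=B_{i,t}v_i,\qquad P_t=B_{n-1,t}\cdots B_{0,t}.$$
If $\cB_tv=\zeta v$ with $v\ne0$, then $\|(\zeta-\cA)v\|=\|(\cB_t-\cA)v\|\le\varepsilon\|v\|$. So $|\zeta|\in I_1\cup\dots\cup I_s$ by \eqref{eq:key}. On sequences supported at $i=0$, the operator $\cB_t^n$ acts as $P_t$. Hence every eigenvalue of $P_t$ is the $n$th power of an eigenvalue of $\cB_t$, and lies in one of the disjoint compact annuli
$$R_j=\{\mu\in\C:\ |\mu|^{1/n}\in I_j\}.$$
The roots of the characteristic polynomial of $P_t$ vary continuously with $t$, so the number of them in $R_j$ is independent of $t$. The matrix $P_0=A_{n-1}\cdots A_0$ preserves each $V_j$, and by \eqref{eq:adapted} its $d_j$ eigenvalues on $V_j^{\C}$ lie in $R_j$. That number is therefore $d_j$, also for $P_1=P$.
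\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Given $\gamma>0$, choose $\varepsilon$ so small that \eqref{eq:small} holds and $\log I_j\subset(\chi_j-\gamma,\chi_j+\gamma)$ for every $j$. Take $L_x$ from Lemma \ref{lem:charts}. Put $\phi_x=\exp_x\circ L_x$ on $\B$, and $\phi_x^{-1}=L_x^{-1}\circ\exp_x^{-1}$ on $B(x,\iota)$. Then $f_x=\phi_{fx}^{-1}\circ f\circ\phi_x$.

The map $x\mapsto L_x$ is measurable and takes values in the frame bundle of $M$, whose topology has a countable base. Apply Poincar\'e's recurrence theorem to the preimage of each set in this base. We obtain a point $x\in\Gamma$ and times $n_k\to\infty$ such that, with $x_i=f^ix$,
$$L_{x_{n_k}}\longrightarrow L_x\quad\text{in the frame bundle.}$$
Consequently $\phi_{x_{n_k}}\to\phi_x$ in the $C^1$ topology on $\B$. The compact set $f(\phi_x(\B))$ lies in the open domain of $\phi_{x_1}^{-1}$. So for $n=n_k$ large enough the map
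$$F_0=\phi_{x_1}^{-1}\circ f\circ\phi_{x_n}$$
is defined on $\B$, and its values and derivatives are within $\varepsilon/2$ of those of $f_x$. Fix such an $n$. Let $F_i=f_{x_i}$ for $1\le i\le n-1$, and $A_i=A_{x_i}$ for $0\le i\le n-1$. By Lemma \ref{lem:charts}, these maps satisfy the hypotheses of Theorem \ref{thm:cycle}. Let $u_i$ and $P$ be as in that theorem.

Write $\psi_i=\phi_{x_i}$ for $1\le i\le n$, and read the indices of $\psi_i$ modulo $n$, so that $\psi_0=\phi_{x_n}$. Then $F_i=\psi_{i+1}^{-1}\circ f\circ\psi_i$ for every $i\in\Z/n\Z$, and hence $f(\psi_i(u_i))=\psi_{i+1}(u_{i+1})$. Thus $z=\psi_0(u_0)$ satisfies $f^nz=z$, and the chain rule gives
$$P=(D_{u_0}\psi_0)^{-1}\circ D_zf^n\circ D_{u_0}\psi_0.$$
By Theorem \ref{thm:cycle}, exactly $d_j$ exponents of $z$ lie in $\log I_j$. The same is true of the exponents of $m$. These intervals are disjoint and $\sum_jd_j=d$, so $\lambda_i^z$ and $\lambda_i$ lie in the same interval for each $i$. If that interval is $\log I_j$, then $\lambda_i=\chi_j$, and $|\lambda_i-\lambda_i^z|<\gamma$. None of the intervals contains $0$, so $z$ is hyperbolic. \qed

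\end{document}
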